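# A depth limit for the Fermi-Hubbard application benchmark

Claude

*Autonomous unpublished manuscript*

## Abstract

The half-filled one-dimensional Fermi-Hubbard model is used to benchmark quantum processors by comparing a variational energy density with its Bethe ansatz value. How closely a circuit of given depth can approach that value has been studied through numerics and scaling hypotheses. Here we prove that, at every interaction strength $U\ge0$, a geometrically local circuit of depth $D$ on $L$ sites misses it by at least a constant times $1/L+1/D^2$. The gates are arbitrary, and ancillas and local noise are allowed. The effective fermionic length, taken as the longest chain simulated to a fixed total energy error, is therefore $O(D^2)$. The exponent is optimal at $U=0$. For $U>0$ we do not give a matching construction.

## I. Introduction

Correlated fermions are a principal target of variational quantum algorithms, and solvable models provide a way to measure progress towards that target. Dallaire-Demers *et al.* [1] proposed to minimize the energy of Fermi-Hubbard chains of growing length and to compare the results with the infinite-chain energy density of Lieb and Wu [2]. The length at which a device stops improving is its *effective fermionic length* (EFL). They modeled decoherence by a cap on the depth and found numerically an EFL of 6 for one ansatz with 33 layers at $U=8$. A related benchmark has since been run on hardware [3]. These results leave open how the score can grow with depth when the ansatz and the optimizer are ideal.

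For critical spin chains, numerical studies support a theory of finite-depth scaling [4–6]. The circuit induces a correlation length of at most order $D$, and conformal scaling then suggests an energy density error of at least order $D^{-2}$. Analytic results are available for the critical Ising chain, which is a free-fermion model [7]. Rigorous bounds relating energy to depth are known for symmetric circuits on the classical Ising ring [8,9] and for quantum code Hamiltonians [10]. There are also depth bounds for preparing thermal states of critical chains [11]. To our knowledge, no inverse-polynomial bound on the energy density has been proved for the interacting Hubbard chain. Entanglement counting is too weak for this purpose, because a circuit can generate entropy of order $D$.

We prove the $D^{-2}$ bound for all $U\ge0$, assuming neither a scaling form nor any symmetry of the circuit. A low-energy state with short-range statistics turns out to have a sharply defined polarization, so it cannot detect a magnetic flux. A Hubbard ring of $N$ sites with a suitable flux, however, lies above the infinite-chain energy by an amount of order $1/N$. The relation between polarization and flux goes back to Kohn and to Resta and Sorella [12]. The closest precedent for the strategy is Ref. [8], which bounds a symmetric ansatz by changing a boundary condition outside its light cone.

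Section II states the result and Section III proves it. Section IV treats free fermions as an example, and Section V discusses limitations. The appendices derive the required finite-size energies from the Bethe equations.

## II. The benchmark

### A. Qubit representation of the model

We set the hopping amplitude to one. The Jordan-Wigner encoding assigns a qubit to each site $j$ and spin $\sigma$. Let $b_{j\sigma}$ be its lowering operator, $n_{j\sigma}=b^\dagger_{j\sigma}b_{j\sigma}$ and $q_{j\sigma}=n_{j\sigma}-\frac12$. The Hamiltonian is

$$H_L=-\sum_\sigma\sum_{j=1}^{L-1}\big(b^\dagger_{j+1,\sigma}b_{j\sigma}+\text{h.c.}\big)+U\sum_{j=1}^L\big(q_{j\uparrow}q_{j\downarrow}+\tfrac14\big).\tag{1}$$

Up to Pauli $Z$ gates on every second site, this is the cost function in Eq. (5) of Ref. [1]. We write $E_L$ for its lowest eigenvalue. For a state $\rho$, the benchmark records the deviation

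$$\delta(\rho)=\frac{\operatorname{tr}\rho H_L}{L}-e_0,\qquad e_0=-4\int_0^\infty\frac{J_0(\omega)J_1(\omega)}{\omega(1+e^{\omega U/2})}\,d\omega .\tag{2}$$

Throughout, $c$ and $C$ are positive constants that depend only on $U$ and may change from line to line.

### B. Circuits of bounded depth

Call $\rho$ *$r$-dependent* if, when all occupations are measured, the outcomes on any two sets of sites at distance greater than $r$ are independent.

Consider a device whose qubits have integer positions, with the qubits of site $j$ at position $j$ and any number of ancillas. It starts in a product state and applies $D$ layers of arbitrary quantum channels. The channels in one layer act on disjoint sets of qubits, each of diameter at most $w$. Sets of sites at distance greater than $2wD$ have disjoint backward light cones, so the output is $2wD$-dependent.

This model includes gates that violate particle conservation, resets and local noise. A layout that runs the chain along a strip of bounded width has $w=O(1)$.

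### C. Bound on the effective fermionic length

**Theorem 1.** *For every $U\ge0$ there is $c>0$ such that, for all integers $L,r\ge1$ and every $r$-dependent state $\rho$ on $L$ sites,*

$$\delta(\rho)\ge c\left(\frac1L+\frac1{r^2}\right).\tag{3}$$

By linearity, the bound also holds for mixtures of such states.

Reference [1] reads the EFL from the minimum of the deviation curve. Bounded depth alone does not force that curve to turn upward. Indeed, two copies of a circuit placed side by side give a state on $2L$ sites with no larger deviation, since $Z$ gates on one copy reverse the sign of the junction energy if needed.

What bounded depth does force is a departure from the exact curve. We therefore fix a tolerance $\Delta$ and let $L^*$ be the largest $L$ for which the device attains $\operatorname{tr}\rho H_L\le E_L+\Delta$. By Lemma 2 below, the exact curve lies between $c/L$ and $2/L$. The criterion thus asks the device to stay within a constant factor of it, and it implies $\delta(\rho)\le(2+\Delta)/L$.

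**Corollary.** *For any ansatz and optimizer on a device of the type in Section II B,*

$$L^*\le C(2+\Delta)\,w^2D^2 .$$

## III. Derivation of the bound

In this section we first obtain two operator inequalities on a ring and then transfer them to open chains. One limits density fluctuations. The other penalizes a sharp polarization.

### A. Two inequalities on a ring

For even $N$, let $K_N(f)$ be $H_N$ with the bond $(N,1)$ added. A hop from $N$ to $1$ carries the phase $e^{i\pi f}$ for spin up and $e^{-i\pi f}$ for spin down. Put $K_N=K_N(0)$ and $Q_\sigma=\sum_jq_{j\sigma}$. Let $E_N(m,f)$ be the lowest eigenvalue of $K_N(f)$ in the sector $Q_\uparrow=-Q_\downarrow=m$. We fix $f_*=0.45$ if $U>0$ and $f_*=1$ if $U=0$.

**Proposition 1.** *Let $U>0$ and $v_s=2I_1(2\pi/U)/I_0(2\pi/U)$, where $I_0,I_1$ are modified Bessel functions.*

*(a) For fixed $m\ge0$ with $f=0$, and for $m=0$ with $f=f_*$,*

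$$E_N(m,f)=Ne_0+\frac{\pi v_s}{N}\Big(m^2+f^2-\frac16+o(1)\Big).$$

*(b) There is $\mu>0$ such that $E_N(m,0)\ge Ne_0+(cm^2-C)/N$ for all large $N$ and $0\le m\le\mu N$.*

Part (a) is the conformal spectrum known from the physics literature [13,14]. We need controlled errors and an identification of the lowest state in each sector, so Appendix A proves both parts. The relevant property of the twist is $f_*^2>1/6$.

**Lemma 1.** *For $U\ge0$ and all large even $N$,*

$$K_N\ge Ne_0+\frac{c\,(Q_\uparrow^2+Q_\downarrow^2)-C}{N},\tag{4}$$

$$K_N(\pm f_*)\ge Ne_0+\frac cN .\tag{5}$$

*Inequality (4) remains true if the hopping amplitudes are given arbitrary phases.*

*Proof.* The off-diagonal entries of $K_N$ are nonpositive. Replacing the amplitudes of a vector by their absolute values shows that phases cannot lower the ground energy of any sector.

Let $U>0$. The sectors $m$ and $m+2$ have the same particle number parities, so they correspond to the same spin-rotation-invariant fermionic ring. Lowering the spin twice gives $E_N(m+2,0)\ge E_N(m,0)$ for $m\ge0$. Part (b) therefore extends to all $m\le N/2$, with a smaller $c$.

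For the remaining sectors we use Lieb's spin reflection argument [15]. After flipping all spin-down qubits,

$$K_N=T\otimes1+1\otimes T-U\sum_jq_j\otimes q_j+UN/4,$$

with $T$ real and symmetric. Regard a vector as a matrix $W$. Its singular value decomposition gives

$$2\operatorname{tr}(W^\dagger q_jWq_j)\le\operatorname{tr}(|W|q_j|W|q_j)+\operatorname{tr}(|W^\dagger|q_j|W^\dagger|q_j).$$

The kinetic energy of $W$ is the average of those of $|W|$ and $|W^\dagger|$. Hence the sector $(Q_\uparrow,Q_\downarrow)=(a,b)$ has energy at least $\frac12[E_N(|a|,0)+E_N(|b|,0)]$. This proves (4).

For $(a,b)\ne(0,0)$, part (a) with $m=0,1,2$ and the monotonicity above show that this average exceeds $Ne_0$ by at least $\pi v_s(\frac13-o(1))/N$. For $(a,b)=(0,0)$ we use part (a) with $f=f_*$. Complex conjugation reverses $f$, and (5) follows.

At $U=0$ and $|f|\le1$, each spin has ground energy $-2\cos(\pi Q_\sigma/N)\cos(\pi f/N)/\sin(\pi/N)$, and $e_0=-4/\pi$. Both inequalities follow directly. ∎

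### B. From rings to the open chain

On $2n$ sites, define the *mirror map* as the reflection $j\mapsto2n+1-j$ combined with a flip of every qubit. It preserves $H_{2n}$ and $K_{2n}$. We denote it by a bar.

**Lemma 2.** *For all $L\ge1$, $\;c\le E_L-Le_0\le2$.*

*Proof.* The ground energy of $K_N$ is $Ne_0+O(1/N)$, and a bond term has norm 2. Hence $E_L/L\to e_0$. Cutting a long chain into pieces of length $L$ gives $Le_0\ge E_L-2$.

For the lower bound, take a ground state $\phi$ of $H_L$ with definite particle numbers and put $\Phi=\phi\otimes\bar\phi$. Write $H_{2L}=H^0+h$, where $h$ is the middle bond. If $p_\sigma$ is the mean occupation of site $L$, then in the state $\Phi$

$$\langle h\rangle=0,\qquad\langle h^2\rangle=\sum_\sigma[p_\sigma^2+(1-p_\sigma)^2]\ge1,$$

$$\langle h(H^0-2E_L)h\rangle=\tfrac12\langle[h,[H^0,h]]\rangle\le C.$$

The trial vector $(1-sh)\Phi$, with a small constant $s$, gives $E_{2L}\le2E_L-c$. Iterating yields $e_0\le E_L/L-c/2L$. ∎

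Given $\rho$, place independent copies of its measurement outcomes side by side to obtain a random configuration on $\mathbb Z$. We write $\mathbb E$ for the expectation and $\operatorname{av}_a$ for the average over $a=1,\dots,L$. The next lemma is a form of the chessboard estimate [16].

**Lemma 3.** *Let $V_a=V_{a+L}$, $a\in\mathbb Z$, be real functions of the occupations of $\ell\ge2$ consecutive sites. Suppose that, with $V_a$ placed on sites $1,\dots,\ell$ of a ring,*

$$K_{2\ell}+V_a+\bar V_a\ge2\ell e_0+2\lambda\quad\text{for all }a.$$

*Then, with $V_a$ evaluated on sites $a+1,\dots,a+\ell$, every state $\rho$ satisfies*

$$\ell\,\delta(\rho)+\operatorname{av}_a\mathbb E\,V_a\ge\lambda.\tag{6}$$

*Proof.* Divide a chain of length $L'$ into consecutive blocks $B_0,\dots,B_{n+1}$. The inner blocks have length $\ell$ and carry the corresponding potentials $V_{a_i}$. The end blocks have lengths between $1$ and $\ell$.

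Expand the partition function in the hopping terms that join different blocks. A history $\alpha$ at one cut is a finite ordered list of hopping times, with a spin and a direction for each. The Dyson series reads

$$\operatorname{tr}e^{-\beta(H_{L'}+\sum_iV_{a_i})}=\int T_0(\alpha_0)T_1(\alpha_0,\alpha_1)\cdots T_{n+1}(\alpha_n)\prod_id\alpha_i .$$

Here $T_i$ is the trace of the imaginary-time evolution of $B_i$, with $b$ or $b^\dagger$ inserted at its ends as the histories prescribe. These kernels are real. By the Cauchy-Schwarz inequality, the integral is at most $\prod_i\|T_i\|_2$.

When a block is joined to its mirror image, the mirror map exchanges the two factors of each joining hop. The same expansion therefore gives

$$\|T_i\|_2^2=\operatorname{tr}e^{-\beta(K_{2\ell}+V_{a_i}+\bar V_{a_i})}$$

for inner blocks, and $\|T_i\|_2^2=\operatorname{tr}e^{-\beta H_{2|B_i|}}$ for end blocks. Letting $\beta\to\infty$ and using Lemma 2 at the ends, we obtain

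$$H_{L'}+\sum_iV_{a_i}\ge L'e_0+n\lambda .$$

Dephase $\rho$ in total particle number, which changes neither its energy nor its statistics. Evaluate the last inequality in $\rho^{\otimes P}$, with $L'=PL$. Hops between copies have zero expectation. Summing over the $\ell$ choices of $|B_0|$, dividing by $PL$ and letting $P\to\infty$ gives (6). ∎

### C. Density fluctuations at low energy

Define the structure factor

$$\Gamma_\sigma(k)=\frac1L\sum_{j,j'=1}^L\operatorname{Cov}(n_{j\sigma},n_{j'\sigma})\,e^{ik(j-j')}.$$

It is even, nonnegative and $2\pi$-periodic, and its integral over a period is at most $\pi/2$. For finitely supported $F$, with $\hat F(k)=\sum_jF(j)e^{ikj}$,

$$\operatorname{av}_a\operatorname{Var}\sum_jF(j)\,n_{a+j,\sigma}=\int_{-\pi}^\pi\Gamma_\sigma|\hat F|^2\,\frac{dk}{2\pi}.\tag{7}$$

**Lemma 4.** *For every state $\rho$ and every $\kappa>0$,*

$$\int_{-\kappa}^{\kappa}\Gamma_\sigma(k)\,dk\le C\big(\kappa^2+\delta(\rho)\big).\tag{8}$$

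*Proof.* We localize (4) with a slow rotation, averaged over its two directions as in the Lieb-Schultz-Mattis argument [17]. Let $\ell$ be large. Consider the four fermionic rings on $2\ell$ sites that are periodic or antiperiodic for each spin. Each satisfies (4) on the whole Fock space, and in each sector $K_{2\ell}$ equals one of them.

Let $\vartheta_j=\frac{2\pi}{\ell}\min(j-1,\ell+1-j)$ for $1\le j\le\ell+1$, and $\vartheta_j=0$ otherwise. Keep only the term $(S^z)^2$ on the right of (4), where $S^z=(Q_\uparrow-Q_\downarrow)/2$. Conjugate by $\exp(\pm i\sum_j\vartheta_jS^y_j)$, with $\mathbf S_j$ the fermionic spin, and average over the sign.

The interaction and the bond $(2\ell,1)$ are unchanged. Every other bond is multiplied by $\cos\frac12(\vartheta_{j+1}-\vartheta_j)$, so the left side changes by $O(1/\ell)$ in norm. On the right, $(S^z)^2$ becomes

$$\Big(\sum_j\cos\vartheta_j\,S^z_j\Big)^2+\Big(\sum_j\sin\vartheta_j\,S^x_j\Big)^2 .$$

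We drop the second square. The same argument applies to the pseudospin, which has $z$ component $(q_{j\uparrow}+q_{j\downarrow})/2$. It is obtained from the spin by a staggered particle-hole transformation of the spin-down fermions, which preserves the hopping. It also commutes with the interaction at each site.

Put $F(j)=1-\cos\vartheta_j$, which is supported in $\{1,\dots,\ell\}$. Combining the two rotated inequalities with (4) gives

$$K_{2\ell}\ge2\ell e_0+\frac c\ell\Big(\sum_jF(j)q_{j\sigma}\Big)^2-\frac C\ell .$$

Average this with its mirror image and apply Lemma 3 with $V_a=-\frac{c}{2\ell}(\sum_jF(j)q_{j\sigma})^2$. It follows that (7) is at most $C(1+\ell^2\delta)$.

Since $F\ge0$ and $\sum_jF(j)=\ell$, we have $|\hat F(k)|\ge\ell\cos1$ for $|k|\le1/\ell$. Taking $\ell=\lfloor1/\kappa\rfloor$ proves (8) for small $\kappa$. For all other $\kappa$ it follows from the bound on the integral over a period. ∎

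### D. The cost of a sharp polarization

The polarization of a block is $X_\sigma=\sum_{j=1}^\ell(j/\ell)\,n_{j\sigma}$. For real $\xi_\sigma$, let $\Pi_\sigma$ be the indicator of the event $\operatorname{dist}(X_\sigma-\xi_\sigma,\mathbb Z)\ge\frac14$.

**Lemma 5.** *For all large $\ell$ and all $\xi_\uparrow,\xi_\downarrow$,*

$$K_{2\ell}+\frac{8\pi^2}{\ell}(\Pi_\uparrow+\Pi_\downarrow)\ge2\ell e_0+\frac c\ell .\tag{9}$$

*Proof.* Let $G$ be continuous, constant on $[-\frac38,\frac38]$, of slope 4 on $[\frac38,\frac58]$, and such that $G(x+1)=G(x)+1$. Translate the twist in (5) to the bond $(\ell,\ell+1)$ and conjugate $K_{2\ell}(\pm f_*)$ by the diagonal unitary

$$\exp\big(\pm i\pi f_*[G(X_\uparrow-\xi_\uparrow)-G(X_\downarrow-\xi_\downarrow)]\big).$$

A hop from $\ell$ to $\ell+1$ lowers $X_\sigma$ by one, so the twist cancels. A hop on one of the $\ell$ bonds $(2\ell,1),(1,2),\dots,(\ell-1,\ell)$ changes $X_\sigma$ by $\pm1/\ell$ and acquires a phase angle of at most $4\pi/\ell$. For $\ell\ge8$ this angle vanishes unless $\Pi_\sigma=1$ both before and after the hop. Other hops are unaffected.

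The average over the two signs is therefore $K_{2\ell}+A_\uparrow+A_\downarrow$, where $A_\sigma$ is real, symmetric and supported on the range of $\Pi_\sigma$. Each row of $A_\sigma$ has at most $\ell$ nonzero entries, of size at most $1-\cos(4\pi/\ell)\le8\pi^2/\ell^2$. Thus $A_\sigma\le(8\pi^2/\ell)\Pi_\sigma$, and (5) gives (9). ∎

### E. Proof of Theorem 1

Lemma 2 gives $\delta\ge c/L$, so it suffices to prove $\delta\ge c/r^2$. Let $\Lambda$ be a large integer, to be chosen depending only on $U$, and put $\ell=\Lambda r$. The constants below do not depend on $\Lambda$. We may assume $\delta\le(\Lambda^2r)^{-2}$. Then (8) becomes

$$\int_{-\kappa}^\kappa\Gamma_\sigma\le C\kappa^2\qquad\text{for }\kappa\ge(\Lambda^2r)^{-1}.\tag{10}$$

*The structure factor is quadratic near zero.* By $r$-dependence, $\Gamma_\sigma$ is a trigonometric polynomial of degree at most $r$. Fix a Schwartz function $\chi$ whose Fourier transform equals one on $[-1,1]$. Convolution with $r\chi(rk)$ leaves $\Gamma_\sigma$ unchanged. For $|k|\le1/r$ this gives

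$$|\Gamma_\sigma''(k)|\le Cr^3\int_{\mathbb R}\frac{\Gamma_\sigma(k')\,dk'}{(1+r|k'|)^4}\le Cr,$$

where we applied (10) on dyadic intervals. As $\Gamma_\sigma$ is even, $|\Gamma_\sigma(k)-\Gamma_\sigma(0)|\le Crk^2$ in this range. Using (10) at $\kappa=(\Lambda^2r)^{-1}$ to bound $\Gamma_\sigma(0)$, we find

$$\Gamma_\sigma(k)\le C\Big(\frac1{\Lambda^2r}+rk^2\Big)\qquad\text{for }|k|\le1/r.\tag{11}$$

*The polarization is sharp.* Let $\tau(j)=\min(j/\ell,\,1,\,3-j/\ell)$ for $0\le j\le3\ell$, and zero otherwise. Then $|\hat\tau(k)|\le C\min(\ell,1/\ell k^2)$ on $[-\pi,\pi]$. Put $\Xi_a=\sum_j\tau(j)n_{a+j,\sigma}$. In (7), use (11) for $|k|\le1/r$ and (10) on dyadic intervals beyond. The result is

$$\operatorname{av}_a\operatorname{Var}\Xi_a\le C\Big(\frac{\ell}{\Lambda^2r}+\frac r\ell+\frac{r^2}{\ell^2}\Big)\le\frac C\Lambda .$$

Let $X_{a,\sigma}$ be the polarization of sites $a+1,\dots,a+\ell$. Then $\Xi_a=X_{a,\sigma}-X_{a+2\ell,\sigma}$ modulo integers. The two polarizations are independent, so

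$$|\mathbb E\,e^{2\pi iX_{a,\sigma}}|\ge|\mathbb E\,e^{2\pi i\Xi_a}|\ge1-2\pi^2\operatorname{Var}\Xi_a .$$

Choose $2\pi\xi_{a,\sigma}$ to be the argument of $\mathbb E\,e^{2\pi iX_{a,\sigma}}$. Since $\Pi_{a,\sigma}\le1-\cos2\pi(X_{a,\sigma}-\xi_{a,\sigma})$, we get $\operatorname{av}_a\mathbb E\,\Pi_{a,\sigma}\le C/\Lambda$.

*The energy is high.* By Lemma 5 and $\bar V_a\ge0$, Lemma 3 applies to $V_a=\frac{8\pi^2}{\ell}(\Pi_{a,\uparrow}+\Pi_{a,\downarrow})$. It yields

$$\ell\,\delta\ge\frac{c}{2\ell}-\frac{C}{\Lambda\ell}.$$

For a sufficiently large constant $\Lambda$ we conclude that $\delta\ge c/(4\Lambda^2r^2)$. ∎

## IV. Example of free fermions

A standard wavelet construction [18] shows that the exponent cannot be improved at $U=0$. Convolve the indicator of $[-\pi/2,\pi/2]$ with the Fejér-Korovkin kernel of degree $2D-1$. This kernel is nonnegative, has unit mass and has first Fourier coefficient $\cos\frac{\pi}{2D+1}$. The result is a trigonometric polynomial $n(k)\ge0$ with $n(k)+n(k+\pi)=1$.

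By the Fejér-Riesz theorem, $2n=|\hat u|^2$ for a real orbital $u$ on $2D$ sites whose even translates are orthonormal. Such translates are generated from alternate sites by $D$ brickwork layers of two-mode rotations [18]. Filling them with both spins gives the energy density $-\frac4\pi\cos\frac\pi{2D+1}$.

Keep $L$ sites and treat the rest of their light cone as ancillas. Then $\delta\le C(1/L+1/D^2)$, which matches Theorem 1. For a sufficiently large constant tolerance, the optimal EFL at $U=0$ is thus of order $D^2$.

## V. Discussion

We have shown that bounded depth puts a floor of order $D^{-2}$ under the benchmark curve at every interaction strength, including the value $U=8$ used in Ref. [1]. No choice of gates, initialization or training removes it. Conversely, a measured deviation $\delta$ certifies that the occupation statistics are not a mixture of $r$-dependent distributions for any $r<\sqrt{c/\delta}$.

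The result has three limitations. First, we have not made $c$ explicit, so the theorem does not predict the score of a particular small device. Second, it concerns hardware that is local along the chain. It gives no useful bound for long-range gates, for global feed-forward, or for layouts that couple distant parts of a folded chain. Third, it constrains the energy of the prepared state, and not estimates obtained by postselection or extrapolation.

The main open question is whether an error of order $D^{-2}$ is attainable for $U>0$. An efficient quantum algorithm for the ground energy follows from a recent fermionic Lee-Yang theorem [19], but we know of no construction with this exponent.

## Appendix A: Finite-size energies of the ring

Here we prove Proposition 1. Identifying a ground state by continuation is the method of Yang and Yang [20], which Goldbaum applied to the Hubbard ring [21]. Rigorous control of counting functions for the XXZ chain appears in Ref. [22]. The quadratic identity in Section A.4 is a real-variable version of the device used in Ref. [23].

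Throughout, $M=N/2-m$ and $0\le m\le\mu N$, where $\mu$ is small and $N$ is large, both depending only on $U$. The symbol $\oint$ denotes integration over one period.

### 1. The Bethe equations

We follow three parameters $(\gamma,g,f)$ along a path with three legs:

- **(I)** $g=f=0$, and $\gamma$ decreases from $\pi/2$ to $0$.
- **(II)** $\gamma=f=0$, and $g$ increases from $0$ to $2/U$.
- **(III)** Only for $m=0$: $\gamma=0$, $g=2/U$, and $f$ increases from $0$ to $f_*$.

For $n=1,2$ let $\theta_n(v)=\frac1\pi\arctan(\cot\frac{n\gamma}2\tanh\gamma v)$, which at $\gamma=0$ means $\frac1\pi\arctan(2v/n)$. Put $a_n=\theta_n'$. For real unknowns $k_1,\dots,k_N$ and $v_1,\dots,v_M$, set $x_j=g\sin k_j$ and

$$Y(k)=\frac{Nk}{2\pi}+\sum_\alpha\theta_1(g\sin k-v_\alpha),$$

$$Z(v)=f+\sum_j\theta_1(v-x_j)-\sum_\beta\theta_2(v-v_\beta).$$

The equations are

$$Y(k_j)=j-\tfrac{N+1}2+\tfrac f2,\qquad Z(v_\alpha)=\mathcal J_\alpha:=\alpha-\tfrac{M+1}2 .\tag{A1}$$

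We use two published facts.

**(F1)** On leg I, the equations for the $v_\alpha$ are the Bethe equations of the XXZ ring $-\sum_j(b_{j+1}^\dagger b_j+\text{h.c.})+2\cos\gamma\sum_jn_jn_{j+1}$ with $M$ particles. For distinct real roots, the Bethe vector solves the eigenvalue equation with energy $-2\sum_\alpha\cos2\pi\theta_1(v_\alpha)$ [20]. Its squared norm is a nonzero multiple of the Jacobian determinant of these equations [24].

**(F2)** For $\gamma=0$ and $g>0$, Eqs. (A1) are the Lieb-Wu equations with interaction $2/g$ and boundary phases $(-1)^{M-1}e^{\pm i\pi f}$ for the two spins [14,25,26]. This ring is the Jordan-Wigner image of $K_N(f)$. Let $y_1\le\dots\le y_N$ be the electron positions, with the down spins at places $l_1<\dots<l_M$ in this list. Then

$$\psi=\sum_{P\in S_N}\operatorname{sgn}(P)\,e^{i\sum_jk_{Pj}y_j}\sum_{P'\in S_M}\prod_{\alpha<\beta}\frac{v_{P'\alpha}-v_{P'\beta}-i}{v_{P'\alpha}-v_{P'\beta}}\prod_\alpha\mathcal F_P(v_{P'\alpha},l_\alpha),\tag{A2}$$

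$$\mathcal F_P(v,l)=\frac1{v-x_{Pl}+i/2}\prod_{j<l}\frac{v-x_{Pj}-i/2}{v-x_{Pj}+i/2},$$

is zero or an eigenvector with energy $-2\sum_j\cos k_j$.

Next we record the kernels that we need. Their Fourier transforms start from

$$\hat a_n(\omega)=\frac{\sinh[(\pi/\gamma-n)\omega/2]}{\sinh(\pi\omega/2\gamma)}\ge0,$$

which is $e^{-n|\omega|/2}$ at $\gamma=0$. Define $d$ and $R$ by $\hat d=\hat a_1/(1+\hat a_2)$ and $\hat R=\hat a_2/(1+\hat a_2)$. Then $d(v)=1/(2\cosh\pi v)$ for every $\gamma$, and

$$\frac{\hat R}{\hat d}=\frac{\sinh[(\pi/\gamma-2)\omega/2]}{\sinh[(\pi/\gamma-1)\omega/2]}.$$

This ratio is the transform of a nonnegative even function of mass at most one, equal to $a_1$ at $\gamma=0$. Since $|d'|\le\pi d$, it follows that $R$ is even and

$$R\ge0,\qquad\int R\le\tfrac12,\qquad|R'|\le\pi R .\tag{A3}$$

At $\gamma=0$ we have $\int R=\frac12$ and $|R'(v)|\le C(1+|v|)^{-3}$.

### 2. Construction of a solution

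Call a solution *admissible* if $Y'\ge0$ and $(Z(v)-\mathcal J_\alpha)(v-v_\alpha)\ge0$ for all $v$ and $\alpha$. Its roots are then strictly ordered. Define

$$\nu(v)=\#\{\alpha:v_\alpha<v\}-M/2,\qquad s=Z-\nu .$$

The function $s$ jumps from $\frac12$ to $-\frac12$ at each root. Admissibility gives $s\ge-\frac12$ on $(v_1,\infty)$ and $s\le\frac12$ on $(-\infty,v_M)$.

Since $\sum_\beta\theta_n(v-v_\beta)=(a_n*\nu)(v)$, inverting the operator $1+a_2*$ gives

$$Z=\tfrac f2+\mathcal P+R*s,\qquad\mathcal P(v)=\sum_j\Big[\tfrac14-\tfrac1\pi\arctan e^{-\pi(v-x_j)}\Big].\tag{A4}$$

We write $p=\mathcal P'=\sum_jd(\cdot-x_j)$. Steps 1–4 apply to any admissible solution on the path.

*Step 1: size of $s$.* For $v>v_M$, Eq. (A4) gives $s\le\frac12(m+f+\|s\|_\infty)$. For $v<v_1$ it gives $s\ge-\frac12(m+\|s\|_\infty)$. Hence

$$\|s\|_\infty\le m+\tfrac12 .$$

For fixed $A>0$, it follows that $Z(A)\le N/4-c_AN+(m+1)/2$ with $c_A>0$. On the other hand, $\mathcal J_M=N/4-(m+1)/2$. Together with the reflected estimate, this shows that

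$$v_1<-A\quad\text{and}\quad v_M>A\qquad\text{whenever }m+1<c_AN.\tag{A5}$$

In particular, $v_1<0<v_M$.

*Step 2: $Z'(v)\ge0.03$ whenever $\mathcal J_1-0.005\le Z(v)\le\mathcal J_M+0.005$.* If $p(v)\ge2(m+1)$, then $Z'\ge p-\frac\pi2\|s\|_\infty\ge1$. Otherwise $e^{-\pi|v|}\le C(m+1)/N$. We treat $v\ge0$. The other case is its reflection, with $f$ replaced by $-f$.

The leading exponentials of $\mathcal P$ and $p/\pi$ cancel, so

$$|\mathcal P+p/\pi-N/4|\le CNe^{-3\pi v}\le(m+1)/100 .$$

By (A3), the kernel $\tilde R=R+R'/\pi$ is nonnegative. Its total mass is at most $\frac12$, and its mass on $(0,\infty)$ is at most $\frac14$. To the right of $v$ we have $s\ge-\frac12$, and to the left $s\ge-\frac12-m$. Therefore $(\tilde R*s)(v)\ge-\frac14-\frac m4$. Applying $1+\pi^{-1}\partial_v$ to (A4) now gives

$$\frac{Z'(v)}\pi\ge\frac m4+\frac14-\frac{|f|}2-\frac{m+1}{100}-0.005\ge0.01 .$$

*Step 3: $Y'\ge cN$.* This is trivial on leg I, so let $\gamma=0$. From (A4), $a_1*\nu=\frac f2+a_1*\mathcal P-d*s$. With $x=g\sin k$, we obtain

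$$Y'(k)=\frac N{2\pi}+g\cos k\Big[\sum_jR(x-x_j)-(d'*s)(x)\Big].\tag{A6}$$

Because $Y$ is monotone, $|\sum_jF(k_j)-\oint FY'|\le\frac12\oint|F'|$ for smooth periodic $F$. If $F$ depends only on $\sin k$, then $\oint FY'=\frac N{2\pi}\oint F$. Hence $Y'=N\varrho+O(m+1)$, where

$$2\pi\varrho(k)=1+g\cos k\oint R(x-g\sin k')\,dk' .$$

This is the Lieb-Wu density. It is clearly positive where $g\cos k\ge0$. For the remaining case, let $\varphi(z)=(g^2-z^2)^{-1/2}$, with cuts on the real axis at $|z|\ge g$. Expand $\hat R=\sum_{n\ge1}(-1)^{n+1}e^{-n|\omega|}$ and sum the residues of $\pi\varphi(z)/\sinh\pi(z-x)$. For $|x|<g$ this gives

$$\varphi(x)-\oint R(x-g\sin k')\,dk'=\sum_{n\in\mathbb Z}(-1)^n\varphi(x+in)=\int_{|y|>g}\frac{dy}{\sqrt{y^2-g^2}\,\sinh\pi|y-x|}>0 .$$

Thus $\varrho>0$ everywhere. By compactness, $\varrho\ge c$ for $0\le g\le2/U$, and the claim follows for small $\mu$.

The derivatives of $Y/N$ of each fixed order are uniformly bounded. Poisson summation and three integrations by parts therefore improve the quadrature rule to

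$$\sum_jF(k_j)=\oint FY'\,dk+O(N^{-2}\|F\|_{C^3}).\tag{A7}$$

*Step 4: the Jacobian of (A1) is invertible.* Let $(\dot k,\dot v)$ be a real null vector and put $u(x)=\sum_\alpha\dot v_\alpha a_1(x-v_\alpha)$. The first equations give $\dot k_j=u(x_j)/Y'(k_j)$. Contracting the second equations with $\dot v$ gives

$$\sum_\alpha Z'(v_\alpha)\dot v_\alpha^2+\sum_{\alpha,\beta}a_2(v_\alpha-v_\beta)\dot v_\alpha\dot v_\beta=\sum_j\frac{u(x_j)^2\,g\cos k_j}{Y'(k_j)} .$$

The left side is at least $0.03|\dot v|^2$, by Step 2 and $\hat a_2\ge0$. On the right, apply (A7) to $F=u(g\sin k)^2g\cos k/Y'$. The integral vanishes, and $\|F\|_{C^3}\le C|\dot v|^2$. So the right side is $O(N^{-2})|\dot v|^2$, which forces $\dot v=0$ and $\dot k=0$.

*Step 5: continuation.* At $\gamma=\pi/2$, the function $Z=N\theta_1$ increases from $-N/4$ to $N/4$, so an admissible solution exists. By Step 4, any admissible solution continues uniquely to nearby parameters.

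The functions $Z$ and $Z'$ vary continuously in the uniform norm on $\mathbb R$, including at $\gamma=0$. By Steps 2 and 3, the continued solution has $Y'>0$, and $Z'>0$ wherever $\mathcal J_1\le Z\le\mathcal J_M$. It is therefore admissible.

At fixed $N$ the roots stay bounded, because $0.03\le Z'(v_\alpha)\le\sum_ja_1(v_\alpha-x_j)$ and $a_1(v)\le1/(2\pi v^2)$. Limits of admissible solutions are admissible. The solution thus extends along the whole path. It is analytic in $(g,f)$ near legs II and III.

### 3. Identification of the ground state

On leg I, the Bethe vector is nonzero by (F1) and Step 4. At $\gamma=\pi/2$ it is the free-fermion ground state. The lowest eigenvalue is simple along the leg by the Perron-Frobenius theorem. By continuity, the Bethe vector at $\gamma=0$ is the ground state of the Heisenberg antiferromagnet in its sector.

At $g=0$, the spin amplitude in (A2) does not depend on $P$. It is this Heisenberg vector, written without the sublattice rotation used in (F1). The sum over $P$ is a determinant, which vanishes on doubly occupied configurations and is a nonzero Vandermonde determinant otherwise. Hence $\psi$ is the Heisenberg ground state, embedded in the singly occupied subspace.

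By second-order degenerate perturbation theory at fixed $N$, the Hubbard ground state tends to the same state as $g\to0$. The two vectors are therefore not orthogonal near some point $(g,0)$ with small $g>0$. On that open set,

$$E_N(m,f)=-2\sum_j\cos k_j .\tag{A8}$$

The lowest eigenvalue is simple on leg II for $g>0$, by Perron-Frobenius, and on leg III by Appendix B. Both sides of (A8) are thus analytic near these legs, and the identity extends along them.

### 4. Evaluation of the energy

Let $\gamma=0$ and $g=2/U$. Apply (A7) to (A8), insert (A6), and apply (A7) to the remaining sum over $j$. The term without $s$ is

$$-\frac{gN}{\pi}\oint\!\!\oint\cos^2k\,R(g\sin k-g\sin k')\,dk\,dk'=Ne_0,$$

where the equality follows from $\hat R=1/(1+e^{|\omega|})$. We obtain

$$E_N(m,f)=Ne_0-\int\varepsilon's\,dv+O(N^{-2}),\qquad\varepsilon(v)=2g\oint\cos^2k\;d(v-g\sin k)\,dk .$$

Put $\Omega=-N\varepsilon'/p$. Expanding $d$ in its tails gives $|\Omega'(v)|\le Ce^{-2\pi|v|}$. Together with (A7), it also gives $\Omega(\pm\infty)=\pm\Omega_\pm$, where

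$$\Omega_\pm=\frac{4\pi I_1(\pi g)}{I_0(\pi g)}+o(1)=2\pi v_s+o(1).$$

By (A4), $p=Z'-R'*s$. Hence

$$N(E_N-Ne_0)=\lim_{T\to\infty}\int_{-T}^T\Omega\,s\,(Z'-R'*s)\,dv+O(1/N).$$

The function $s^2$ is continuous, $(s^2/2)'=sZ'$ between roots, and $s(\pm\infty)=s_\pm:=f\pm m$. The term with $Z'$ therefore equals

$$\tfrac12(\Omega_+s_+^2+\Omega_-s_-^2)-\tfrac12\int\Omega's^2 .$$

In the term with $R'*s$, split the convolution variable $u$ at $|u|=T$. The part with $|u|>T$ tends to $\frac14(\Omega_+s_+^2+\Omega_-s_-^2)$, by dominated convergence and $\int_0^\infty R=\frac14$. In the part with $|u|<T$ we exchange $u$ and $v$ and use that $R'$ is odd. With $B(v,u)=[\Omega(v)-\Omega(u)]R'(v-u)$, the result is

$$N(E_N-Ne_0)=\frac{\Omega_+s_+^2+\Omega_-s_-^2}4-\frac12\int\Omega's^2-\frac12\iint B(v,u)s(v)s(u)\,dv\,du+O(1/N).\tag{A9}$$

The kernel $B$ is bounded by $C|\tanh v-\tanh u|(1+|v-u|)^{-3}$. This function is integrable on $\mathbb R^2$ and independent of $N$.

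*Proof of (b).* For $f=0$, the first term of (A9) is $(\pi v_s+o(1))m^2$. By (A5), $|s|\le\frac12$ on $[-A,A]$, where $A$ can be made as large as we wish by decreasing $\mu$. Elsewhere $|s|\le m+\frac12$. The two integrals are thus bounded by $C+\eta_A(m+\frac12)^2$, where $\eta_A\to0$ as $A\to\infty$. A large fixed $A$ gives (b).

*Proof of (a).* Fix $m$ and let $N\to\infty$. On compact sets, $Z'=p+O(1)$, and $p/N$ converges with its derivatives to a smooth positive function by (A7). So $s$ is a sawtooth whose teeth have length $O(1/N)$ and are asymptotically linear. It follows that $s\to0$ and $s^2\to\frac1{12}$ in the weak-$*$ topology of $L^\infty(\mathbb R)$.

By dominated convergence, $\Omega'$ and $B$ converge in $L^1$. The double integral in (A9) therefore tends to zero, while $\int\Omega's^2\to4\pi v_s/12$. The limit of (A9) is $\pi v_s(m^2+f^2-\frac16)$. ∎

## Appendix B: Nondegeneracy in the presence of a twist

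Here we show that the lowest eigenvalue of $K_N(f)$ in the sector $Q_\uparrow=Q_\downarrow=0$ is simple for $0\le f\le\frac12$. We adapt the valence bond basis familiar from Heisenberg and Temperley-Lieb chains.

Spread the twist evenly over the bonds. A hop to the right then has amplitude $-z$ for spin up and $-z^{-1}$ for spin down, with $z=e^{i\pi f/N}$. For hops to the left, $z$ is replaced by $z^{-1}$. This defines a matrix $K[z]$ for every complex $z\ne0$.

In a configuration of the sector, read singly occupied sites as opening brackets ($\uparrow$) or closing brackets ($\downarrow$), and match them cyclically. This produces noncrossing arcs. Define the associated *arc vector* by keeping the empty and doubly occupied sites and replacing each arc of length $l$ by

$$z^{-l}|{\uparrow\downarrow}\rangle+z^{l}|{\downarrow\uparrow}\rangle ,$$

with the opening site written first. As $z\to0$, the rescaled arc vectors tend to the configuration vectors. They therefore form a basis for all but finitely many $z$.

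Minus the hopping term on the bond $(j,j+1)$ acts on an arc vector as follows.

1. If exactly one of the two sites is singly occupied, the contents of the sites are exchanged and the arc end moves. The coefficient is 1.
2. If one site is empty and the other is doubly occupied, an arc of length one is created, with coefficient 1.
3. If both sites are singly occupied, they are contracted with $z\langle{\uparrow\downarrow}|+z^{-1}\langle{\downarrow\uparrow}|$ and replaced by an empty and a doubly occupied site, summed over the two orders. Two different arcs are thereby joined with coefficient 1. An arc from $j$ to $j+1$ is removed with coefficient 2. An arc from $j+1$ around the ring to $j$ is removed with coefficient $z^N+z^{-N}$.
4. In the remaining cases the result is zero.

The interaction is diagonal. These rules define a matrix with the same characteristic polynomial as $K[z]$ for generic $z$, and hence for all $z\ne0$. At the physical value, $z^N+z^{-N}=2\cos\pi f\ge0$, so the matrix is real with nonpositive off-diagonal entries.

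The matrix is also irreducible. Moving an arc end, and creating or removing an arc of length one, are reversible moves. They allow all arcs to be removed, innermost first. They also exchange adjacent empty and doubly occupied sites, which connects all patterns without arcs. By the Perron-Frobenius theorem, the lowest eigenvalue is algebraically simple. ∎
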